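\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\bu}{\bar u}
\newcommand{\bx}{\mathbf x}
\newcommand{\bB}{\mathbf B}

\begin{document}

\title[A short proof of a Liouville type theorem]
{A short proof of Ding's Liouville type theorem for special Lagrangian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Ding's theorem that an entire solution of the
special Lagrangian equation is quadratic when the eigenvalues of its Hessian
satisfy $3+\la_i^2+2\la_i\la_j\ge0$. We replace the logarithm of the volume
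element by a bounded subharmonic function, whose Laplacian controls the gradients
of symmetric functions of the eigenvalues. Two integrations by parts, the
Euclidean Poincar\'e inequality and the monotonicity formula then finish the
proof. We also recover Ding's extension to a slightly weaker condition.
\end{abstract}

\maketitle

\section{Introduction}

For a smooth function $u$ on $\R^n$, write $\la_1,\dots,\la_n$ for the eigenvalues
of $D^2u$, and put $\theta_i=\arctan\la_i$. We study the special Lagrangian equation
\begin{equation}\label{SL}
\sum_{i=1}^n\arctan\la_i=\Theta,
\end{equation}
where the phase $\Theta$ is constant. By Harvey-Lawson \cite{HL}, the gradient graph
$M=\{(x,Du(x))\,|\,x\in\R^n\}$ of a solution is a minimal submanifold of
$\R^n\times\R^n$.

Several conditions are known to force an entire solution to be quadratic.
Fu \cite{F} treated $n=2$ with $\Theta\neq0$, and Jost-Xin \cite{JX} treated convex
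solutions with bounded Hessian. Yuan settled all convex solutions \cite{Y1} and all
phases $|\Theta|>(n-2)\pi/2$ \cite{Y2}. For bounded Hessian, Tsui-Wang \cite{TW}
weakened convexity to $\inf\la_i\la_j>-\frac32$, and Warren-Yuan
\cite[Theorem 3.1]{WY} weakened it further to \eqref{WY} below. Ding
\cite[Theorem 1.1]{D} then removed the bound on the Hessian.

\begin{theorem}[Ding]\label{MAIN}
Suppose that $u\in C^\infty(\R^n)$ solves \eqref{SL} and that
\begin{equation}\label{WY}
3+\la_i^2+2\la_i\la_j\ge0\qquad\text{for all }i,j=1,\dots,n
\end{equation}
at every point of $\R^n$. Then $u$ is a quadratic polynomial.
\end{theorem}

Ding also showed that the condition can be relaxed a little \cite[Theorem 4.6]{D}.

\begin{theorem}[Ding]\label{EPS}
There is $\ep_n>0$, depending only on $n$, such that Theorem \ref{MAIN} remains true
when \eqref{WY} is replaced by
\begin{equation}\label{WYe}
(1+\ep)(3+\la_i^2)+2\la_i\la_j\ge0\qquad\text{for all }i,j=1,\dots,n
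\end{equation}
with $\ep=\ep_n$.
\end{theorem}

The proof in \cite{D} goes through a global Hessian estimate. That estimate uses
Moser iteration on $M$, compactness of varifolds, Allard's regularity theorem,
Federer's dimension reduction and the rigidity of three-dimensional graphical
minimal cones. One then applies the theorem of Warren-Yuan, whose proof needs a
further reduction to cones. In later work, Ding-Jost-Xin \cite{DJX} studied general
minimal graphs of bounded 2-dilation by geometric measure theory, and Shankar
\cite{Sh} gave a pointwise proof of interior Hessian estimates under a strict form
of \eqref{WY}. Ogden-Yuan \cite{OY} deduced rigidity from the Evans-Krylov theorem
under the different hypothesis $\inf\theta_i>(\Theta-\pi)/n$.

In this paper we prove both theorems directly, with no Hessian estimate, no
regularity theorem and no earlier rigidity theorem. Besides the minimality of $M$,
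the proof of Theorem \ref{MAIN} quotes only the Poincar\'e inequality on a Euclidean
ball and the monotonicity formula for smooth minimal submanifolds. Theorem \ref{EPS}
takes one more classical inequality for the Euclidean Laplacian. We do not reprove
the Hessian estimates of \cite{D}.

Condition \eqref{WY} makes the logarithm of the volume element,
$\sum_i\log\sec\theta_i$, subharmonic on $M$ \cite{WY}. There are two obstacles to
using this fact: the function may be unbounded, and its Laplacian is a degenerate
quadratic form in $D^3u$. The new ingredients are the following two observations.
\begin{itemize}
\item One can change $\log\sec$ outside $[-\frac\pi3,\frac\pi3]$ into a
\emph{bounded} function $F$ on $(-\frac\pi2,\frac\pi2)$ so that
$f=\sum_iF(\theta_i)$ is still subharmonic (Lemma \ref{Triple}).
\item In spite of the degeneracy, $\Delta_Mf$ controls $|\nabla\sum_iH(\theta_i)|^2$
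for \emph{every} smooth function $H$ (Proposition \ref{Key}).
\end{itemize}
After a Lewy rotation, $M$ has a potential $\bu$ with bounded Hessian. Both
$\Delta\bu$ and $|D^2\bu|^2$ have the form $\sum_iH(\theta_i)$, and their gradients
control $D^3\bu$ in $L^2$ by the Euclidean Bochner identity.

The rotation is due to Yuan \cite{Y1}, and the observation that it applies under
\eqref{WYe} is due to Ding \cite[Lemma 4.1]{D}. Proposition \ref{Key} is a borderline
counterpart of the Jacobi inequality obtained in \cite{WY} under the strict form of
\eqref{WY}. The idea of getting energy decay by integrating the Laplacian of a
bounded function of the Gauss map against a Green kernel comes from the theory of
harmonic maps; see Hildebrandt-Jost-Widman \cite{HJW} and Jost-Xin-Yang \cite{JXY}.
What we need of these ideas is proved below.

\section{Lewy rotation for entire special Lagrangian graphs}

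From now on $u$ is a smooth solution of \eqref{SL} on $\R^n$ which satisfies
\eqref{WYe} for some $\ep\in[0,\frac13]$. The case $\ep=0$ is \eqref{WY}. The
hypotheses are preserved if we add dummy variables, change the sign of $u$, or
subtract a linear function. So we assume
\[
n\ge3,\qquad\Theta\ge0,\qquad Du(0)=0.
\]
The letter $C$ stands for positive constants depending only on $n$. The balls of
radius $R$ about the origin in $\R^n$ and $\R^{2n}$ are $B_R$ and $\bB_R$, and
$\omega_n=|B_1|$. We write $\nabla$ and $\Delta_M$ for the gradient and Laplacian of
$M$, and $D$ and $\Delta$ for the Euclidean ones.

If $\la_i\la_j<0$ and $|\la_i|\le|\la_j|$, then $\la_i^2\le-\la_i\la_j$, and
\eqref{WYe} gives $3(1+\ep)+(1-\ep)\la_i\la_j\ge0$. Hence
\begin{equation}\label{prod}
\la_i\la_j\ge-6\qquad\text{for all }i,j.
\end{equation}
At a point where $\la_{\min}\le-1$, the assumption $\Theta\ge0$ forces
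$\la_{\max}\ge\theta_{\max}\ge\frac{\pi}{4n}$, so $|\la_{\min}|\le 24n/\pi$ by
\eqref{prod}. Thus $D^2u\ge-8nI$ everywhere. If $\tau\in(0,\frac\pi4)$ is defined by
$\cot2\tau=8n$, this says that
\[
\theta_i\in J:=\left[2\tau-\tfrac\pi2,\tfrac\pi2\right]\qquad\text{for all }i.
\]

Introduce the rotated orthonormal coordinates
\[
z=x\cos\tau+y\sin\tau,\qquad w=-x\sin\tau+y\cos\tau
\]
on $\R^n\times\R^n$. Along $M$ we have $y=Du(x)$, so
\[
\frac{\partial z}{\partial x}=\cos\tau\,I+\sin\tau\,D^2u
\ge(\cos\tau-\sin\tau\cot2\tau)I=\frac{I}{2\cos\tau}.
\]
Therefore $x\mapsto z$ is the gradient of a uniformly convex function, and hence a
diffeomorphism of $\R^n$. The matrix
\[
\frac{\partial w}{\partial z}
=(-\sin\tau\,I+\cos\tau\,D^2u)(\cos\tau\,I+\sin\tau\,D^2u)^{-1}
\]
is symmetric with eigenvalues $\tan(\theta_i-\tau)$, and
$|\theta_i-\tau|\le\frac\pi2-\tau$. So in the new coordinates
$M=\{\bx=(z,D\bu(z))\,|\,z\in\R^n\}$ for a smooth function $\bu$ with $D\bu(0)=0$ and
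\begin{equation}\label{rot}
\Delta\bu=\sum_i\tan(\theta_i-\tau),\qquad
|D^2\bu|^2=\sum_i\tan^2(\theta_i-\tau)\le C.
\end{equation}
In particular $|z|\le|\bx|\le C|z|$, and the induced metric $\bar g=I+(D^2\bu)^2$
satisfies $I\le\bar g\le CI$. We regard a function on $M$ as a function of $x$ or of
$z$, as convenient. Linear functions are harmonic on a minimal submanifold, so with
$g=I+(D^2u)^2$ we have
\begin{equation}\label{Lap}
\Delta_M=\sum_{i,j}g^{ij}\partial_{x_i}\partial_{x_j}
=\sum_{i,j}\bar g^{ij}\partial_{z_i}\partial_{z_j}.
\end{equation}

The next two lemmas are standard consequences of minimality and the bound on
$D^2\bu$. Fix $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$,
and set $\eta_R(z)=\eta(z/R)$.

\begin{lemma}\label{Green}
If $f\in C^2(M)$ is nonnegative and bounded, then for all $R>0$
\[
\int_M\eta_R^2\,|\bx|^{2-n}\Delta_Mf\le C\sup_Mf.
\]
\end{lemma}

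\begin{proof}
For $\delta>0$ let $\rho=\delta+|\bx|^2$ and $W=\rho^{1-n/2}$. Since
$\Delta_M\rho=2n$ and $|\nabla\rho|^2\le4\rho$,
\[
\Delta_MW=-n(n-2)\rho^{-1-n/2}\left(\rho-\tfrac14|\nabla\rho|^2\right)\le0.
\]
Hence $\Delta_M(\eta_R^2W)\le0$ outside the set $\{R\le|z|\le2R\}$, whose volume is
at most $CR^n$. On that set $W\le R^{2-n}$, $|\nabla W|\le CR^{1-n}$,
$|\nabla\eta_R^2|\le CR^{-1}$, and $|\Delta_M\eta_R^2|\le CR^{-2}$ by \eqref{Lap}.
So $\Delta_M(\eta_R^2W)\le CR^{-n}$ there, and
\[
\int_M\eta_R^2W\Delta_Mf=\int_Mf\,\Delta_M(\eta_R^2W)\le C\sup_Mf.
\]
Since $|\bx|^{2-n}$ is locally integrable on $M$, we may let $\delta\to0$.
\end{proof}

\begin{lemma}\label{Flat}
If $R^{2-n}\int_{B_R}|D^3\bu|^2dz\to0$ as $R\to\infty$, then $u$ is a quadratic
polynomial.
\end{lemma}

\begin{proof}
The functions $\bu_R(z)=R^{-2}\bu(Rz)$ have uniformly bounded Hessians,
$D\bu_R(0)=0$, and $\int_{B_1}|D^3\bu_R|^2\to0$. By the Poincar\'e inequality and the
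Arzel\`a-Ascoli theorem, there are a constant symmetric matrix $A$ and a sequence
$R\to\infty$ along which $D^2\bu_R\to A$ a.e.\ and $D\bu_R\to Az$ uniformly in $B_1$.
Along this sequence, dominated convergence gives
\begin{align*}
\frac{\mathcal H^n(M\cap\bB_R)}{R^n}
&=\int_{\{|z|^2+|D\bu_R|^2<1\}}\sqrt{\det(I+(D^2\bu_R)^2)}\,dz\\
&\longrightarrow\int_{\{|z|^2+|Az|^2<1\}}\sqrt{\det(I+A^2)}\,dz=\omega_n.
\end{align*}
For a smooth properly embedded minimal submanifold through the origin, the
monotonicity formula \cite[\S17]{S} states that
\[
\frac{\mathcal H^n(M\cap\bB_R)}{R^n}
=\omega_n+\int_{M\cap\bB_R}\frac{|\bx^\perp|^2}{|\bx|^{n+2}},
\]
where $\bx^\perp$ is the normal part of $\bx$. So $\bx$ is everywhere tangent to $M$,
that is, $D\bu(z)=D^2\bu(z)z$. Then $t^{-1}D\bu(tz)$ does not depend on $t>0$, and
letting $t\to0$ gives $D\bu(z)=D^2\bu(0)z$. Thus $M$ is a plane and $Du$ is linear.
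\end{proof}

\section{A bounded subharmonic function on special Lagrangian graphs}

The second derivative of $\log\sec$ is $\sec^2$, which is convex on
$(-\frac\pi2,\frac\pi2)$. Choose a smooth, even, convex function $\psi$ on $\R$ with
\begin{equation}\label{psi}
\psi=\sec^2\ \text{ on }\left[-\tfrac\pi3,\tfrac\pi3\right],\qquad
\psi\le\sec^2\ \text{ on }\left(-\tfrac\pi2,\tfrac\pi2\right).
\end{equation}
For instance, solve $\psi''=\chi\cdot(\sec^2)''$ with $\psi(0)=1$ and $\psi'(0)=0$,
where $\chi\in C_c^\infty(-\frac\pi2,\frac\pi2)$ is even, $0\le\chi\le1$, and
$\chi=1$ on $[-\frac\pi3,\frac\pi3]$. Note that $\psi\ge1$ and that $\psi(t)$ is
nondecreasing in $|t|$. Define $F$ by $F''=\psi$ and $F(0)=F'(0)=0$, and put
\begin{equation}\label{deff}
f=\sum_{i=1}^nF(\theta_i),\qquad\text{so that}\qquad0\le f\le nF(\pi/2).
\end{equation}
For $|\alpha-\beta|<\pi$ set
\[
K(\alpha,\beta)=\cot(\beta-\alpha)\int_\alpha^\beta\psi,\qquad
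K(\alpha,\alpha)=\psi(\alpha).
\]
This function is smooth and symmetric, and $K(-\alpha,-\beta)=K(\alpha,\beta)$.

At a given point we choose the $x$-axes so that $D^2u$ is diagonal. In orthonormal
frames, the second fundamental form of $M$ then has the components
\begin{equation}\label{defh}
h_{ijk}=\frac{u_{ijk}}{\sqrt{(1+\la_i^2)(1+\la_j^2)(1+\la_k^2)}}.
\end{equation}
With $\log\sec$ in place of $F$, the following computation is the one in
\cite{Y1,TW,WY}.

\begin{lemma}\label{Formula}
Let $H$ be a smooth function on $J$. At the given point, $\sum_ih_{iik}=0$ for each
$k$, and
\[
\Big|\nabla\sum_iH(\theta_i)\Big|^2=\sum_k\Big(\sum_iH'(\theta_i)h_{iik}\Big)^2,
\qquad
\Delta_Mf=\sum_{i,j,k}K(\theta_i,\theta_j)h_{ijk}^2.
\]
\end{lemma}

\begin{proof}
For smooth $\Phi$, the function $\operatorname{tr}\Phi(A)$ of a symmetric matrix $A$
is $C^2$. At $A=\operatorname{diag}(\la_i)$, its first and second derivatives in a
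direction $N$ are
\[
\sum_i\Phi'(\la_i)N_{ii}\qquad\text{and}\qquad
\sum_{i,j}\frac{\Phi'(\la_i)-\Phi'(\la_j)}{\la_i-\la_j}N_{ij}^2,
\]
where quotients are read as limits if $\la_i=\la_j$. (Expand when $\Phi$ is a
monomial, and approximate a general $\Phi$ by polynomials locally in $C^2$.) Taking
$\Phi=H\circ\arctan$ gives the formula for the gradient.

Differentiating \eqref{SL} gives $\sum_{i,j}g^{ij}u_{ijk}=0$, which at the point reads
$\sum_ih_{iik}=0$. We differentiate once more, and use \eqref{Lap} and
$\partial_ig_{jk}=(\la_j+\la_k)u_{ijk}$ at the point, to get
\[
\Delta_Mu_{ii}=\sum_{j,k}\frac{(\la_j+\la_k)u_{ijk}^2}{(1+\la_j^2)(1+\la_k^2)}
=2(1+\la_i^2)\sum_{j,k}\la_jh_{ijk}^2.
\]
Now take $\Phi=F\circ\arctan$ and write $F_i=F'(\theta_i)=(1+\la_i^2)\Phi'(\la_i)$.
By the chain rule and the symmetry of $h$,
\begin{align*}
\Delta_Mf&=\sum_{i,j,k}\left(F_i\la_j+F_j\la_i
+\frac{F_i(1+\la_j^2)-F_j(1+\la_i^2)}{\la_i-\la_j}\right)h_{ijk}^2\\
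&=\sum_{i,j,k}(F_i-F_j)\frac{1+\la_i\la_j}{\la_i-\la_j}\,h_{ijk}^2.
\end{align*}
The last fraction equals $\cot(\theta_i-\theta_j)$.
\end{proof}

The rest of this section does not involve the equation. We call
$\theta\in(-\frac\pi2,\frac\pi2)^n$ \emph{admissible} if the numbers
$\la_i=\tan\theta_i$ satisfy \eqref{WY}, and we put
\[
S_{ijk}=K(\theta_i,\theta_j)+K(\theta_j,\theta_k)+K(\theta_k,\theta_i).
\]

\begin{lemma}\label{Triple}
If $\theta$ is admissible, then $S_{ijk}\ge0$ for all $i,j,k$, distinct or not.
\end{lemma}

\begin{proof}
Let $\alpha$ and $\gamma$ be the least and the greatest of
$\theta_i,\theta_j,\theta_k$. If $\gamma-\alpha\le\frac\pi2$, all three terms of
$S_{ijk}$ are nonnegative. Otherwise $\alpha<0<\gamma$, and after changing all signs
if necessary we have $|\alpha|\le\gamma$. With $a=\tan\alpha$ and $c=\tan\gamma$,
admissibility gives $0\le3+a^2+2ac\le3-a^2$. So $\alpha\ge-\frac\pi3$.

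By continuity it suffices to prove, for every $\beta\in(\alpha,\gamma)$, that
\[
S(\beta):=K(\alpha,\beta)+K(\beta,\gamma)+K(\gamma,\alpha)
=P\int_\alpha^\beta\psi+Q\int_\beta^\gamma\psi
\]
is nonnegative, where
\[
P=\cot(\beta-\alpha)+\cot(\gamma-\alpha),\qquad
Q=\cot(\gamma-\beta)+\cot(\gamma-\alpha).
\]

\emph{Case 1: $\beta\le\frac12(\alpha+\gamma)$.} Here $P\ge Q$, so we may assume
$Q<0$. Since $[\alpha,\beta]\subset[-\frac\pi3,\frac\pi4]$, we get from \eqref{psi},
with $b=\tan\beta$,
\[
S(\beta)\ge P(b-a)+Q(c-b)=3+ab+bc+ca.
\]
The right side is affine in $b$, and by \eqref{WY} it is nonnegative at $b=a$ and at
$b=c$. Hence $S(\beta)\ge0$.

\emph{Case 2: $\beta>\frac12(\alpha+\gamma)$.} Here $Q>P$. Replacing $\beta$ by
$\beta'=\alpha+\gamma-\beta$ interchanges $P$ and $Q$, so
\[
S(\beta)-S(\beta')
=(Q-P)\int_0^{\gamma-\beta}\big(\psi(\gamma-t)-\psi(\alpha+t)\big)\,dt.
\]
The integrand is nonnegative because $|\alpha+t|\le\gamma-t$. Thus
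$S(\beta)\ge S(\beta')\ge0$ by Case 1.
\end{proof}

Some of the $S_{iik}$ may vanish. The next proof shows that for fixed $k$ this happens
for at most one value of the angle $\theta_i$, and that the trace condition on $h$
makes up for this loss.

\begin{proposition}\label{Key}
Let $\theta\in J^n$ be admissible, and let $h$ be a symmetric $3$-tensor with
$\sum_ih_{iik}=0$ for each $k$. If $H$ is a smooth function on $J$ with $|H''|\le L$,
then
\begin{equation}\label{key}
\sum_k\Big(\sum_iH'(\theta_i)h_{iik}\Big)^2
\le9nL^2\sum_{i,j,k}K(\theta_i,\theta_j)h_{ijk}^2.
\end{equation}
\end{proposition}

\begin{proof}
Fix $i,j,k$. Let $t=\theta_i-\theta_j$, and let $m\ge1$ be the mean value of $\psi$
between $\theta_i$ and $\theta_j$. Then $K(\theta_i,\theta_j)=m\,t\cot t$, while
$\psi(\theta_i)+\psi(\theta_j)\ge2m$ by convexity. Since $t\cot t\le1-t^2/3$ for
$|t|<\pi$, Lemma \ref{Triple} gives
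\[
S_{iik}+S_{jjk}=2S_{ijk}+\psi(\theta_i)+\psi(\theta_j)-2K(\theta_i,\theta_j)
\ge\tfrac23(\theta_i-\theta_j)^2.
\]
For each $k$ choose an index $j(k)$ which minimizes $S_{jjk}$ over $j$. Then
$S_{iik}\ge\frac13(\theta_i-\theta_{j(k)})^2$ for all $i$. By the symmetry of $h$ and
Lemma \ref{Triple} again,
\[
\sum_{i,j,k}K(\theta_i,\theta_j)h_{ijk}^2=\frac13\sum_{i,j,k}S_{ijk}h_{ijk}^2
\ge\frac13\sum_{i,k}S_{iik}h_{iik}^2
\ge\frac19\sum_{i,k}(\theta_i-\theta_{j(k)})^2h_{iik}^2.
\]
On the other hand, the trace condition and the Cauchy-Schwarz inequality give
\[
\Big(\sum_iH'(\theta_i)h_{iik}\Big)^2
=\Big(\sum_i\big(H'(\theta_i)-H'(\theta_{j(k)})\big)h_{iik}\Big)^2
\le nL^2\sum_i(\theta_i-\theta_{j(k)})^2h_{iik}^2.
\]
Summing over $k$ proves \eqref{key}.
\end{proof}

\section{Liouville type theorems for special Lagrangian equations}

Since $n\ge3$, dominated convergence shows that for a function $\phi\ge0$ with
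$\int_{\R^n}|z|^{2-n}\phi\,dz<\infty$,
\begin{equation}\label{decay}
R^{2-n}\int_{B_R}\phi\,dz
=\int_{B_R}\Big(\frac{|z|}R\Big)^{n-2}|z|^{2-n}\phi\,dz\longrightarrow0
\qquad\text{as }R\to\infty.
\end{equation}

\begin{proof}[Proof of Theorem \ref{MAIN}]
The functions $H(t)=\tan(t-\tau)$ and $H(t)=\tan^2(t-\tau)$ are smooth on $J$. So
\eqref{rot}, Lemma \ref{Formula}, Proposition \ref{Key} and $\bar g\le CI$ yield
\[
E:=|D\Delta\bu|^2+\big|D|D^2\bu|^2\big|^2\le C\Delta_Mf.
\]
We apply Lemma \ref{Green} to the bounded function $f$ in \eqref{deff} and let
$R\to\infty$. This gives $\int_{\R^n}|z|^{2-n}E\,dz<\infty$, and by \eqref{decay}
\[
e(R):=R^{2-n}\int_{B_{2R}}E\,dz\longrightarrow0.
\]
Direct differentiation gives the Euclidean Bochner identity
\begin{equation}\label{Bochner}
|D^3\bu|^2=|D\Delta\bu|^2+\operatorname{div}Y,\qquad
Y=\tfrac12D|D^2\bu|^2-(D^2\bu)\,D\Delta\bu.
\end{equation}
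Here $|Y|\le C\sqrt E$, because $D^2\bu$ is bounded. Multiply \eqref{Bochner} by
$\eta_R$, integrate by parts, and use the Cauchy-Schwarz inequality:
\[
R^{2-n}\int_{B_R}|D^3\bu|^2dz\le e(R)+CR^{1-n}\int_{B_{2R}}\sqrt E\,dz
\le e(R)+C\sqrt{e(R)}\longrightarrow0.
\]
By Lemma \ref{Flat}, $u$ is a quadratic polynomial.
\end{proof}

\begin{remark}
The step \eqref{Bochner} cannot be skipped by a better choice of $F$. At the
admissible triple $(\theta_1,\theta_2,\theta_3)=(-\frac\pi3,0,\frac\pi3)$ we have
$P=Q=0$ in the proof of Lemma \ref{Triple}. So the coefficient of $h_{123}^2$ in
$\Delta_Mf$ vanishes there, whatever $F$ is.
\end{remark}

For Theorem \ref{EPS} we replace \eqref{Bochner} by Stein's weighted
Calder\'on-Zygmund inequality \cite{St}. Applied to the second order Riesz
transforms, it states that for $-n<s<n$
\begin{equation}\label{Stein}
\int_{\R^n}|z|^s|D^2\varphi|^2dz\le C(n,s)\int_{\R^n}|z|^s|\Delta\varphi|^2dz
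\qquad\text{for all }\varphi\in C_c^\infty(\R^n).
\end{equation}

\begin{proof}[Proof of Theorem \ref{EPS}]
Assume \eqref{WYe} with $\ep\le\frac13$. If $\la_i\la_j<0$, then
$\mu=\min\{\la_i^2,\la_j^2\}\le6$ by \eqref{prod}, and
\[
3+\la_i^2+2\la_i\la_j\ge3+\mu+2\la_i\la_j\ge-\ep(3+\mu)\ge-9\ep.
\]
Hence the angles $\theta_i'=\arctan(\la_i/\sqrt{1+3\ep})$ form an admissible point of
$J^n$. Moreover $|\theta_i'-\theta_i|\le\frac14\log(1+3\ep)\le\ep$, because
$|\frac d{dt}\arctan(e^t\la)|\le\frac12$ for every $\la$.

Apply \eqref{key} to $\theta'$, the tensor \eqref{defh} and $H(t)=\tan(t-\tau)$. The
interval $J$ is compact and has length less than $\pi$, so $H'$ and $K$ are Lipschitz
on $J$ and $J\times J$. Replacing $\theta'$ by $\theta$ therefore changes each side of
\eqref{key} by at most $C\ep|h|^2$. The norm $|h|$ of the second fundamental form can
also be computed from \eqref{defh} with $\bu$ in place of $u$, so $|h|\le|D^3\bu|$.
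By Lemma \ref{Formula} and \eqref{rot} we obtain, with $C_1=C_1(n)>0$,
\[
|D\Delta\bu|^2\le C_1\Delta_Mf+C\ep|D^3\bu|^2.
\]
Put $I_R=\int_{\R^n}\eta_R^2|z|^{2-n}|D^3\bu|^2dz$, which is finite. We multiply the
last inequality by $\eta_R^2|\bx|^{2-n}$ and integrate over $M$. Lemma \ref{Green}
gives
\begin{equation}\label{almost}
\int_{\R^n}\eta_R^2|z|^{2-n}|D\Delta\bu|^2dz\le C+C\ep I_R.
\end{equation}

Now use \eqref{Stein} with $s=2-n$ and $\varphi=\eta_R\,\partial_k\bu$. The difference
$D^2\varphi-\eta_RD^2\partial_k\bu$ vanishes outside $B_{2R}\setminus B_R$. It is
bounded by $C/R$, since $|D\bu|\le C|z|$ and $|D^2\bu|\le C$. So its norm in
$L^2(|z|^{2-n}dz)$ is at most $C$. Summing over $k$ and using \eqref{almost}, we get
\[
I_R\le C+C\int_{\R^n}\eta_R^2|z|^{2-n}|D\Delta\bu|^2dz\le C_2+C_2\,\ep I_R
\]
with $C_2=C_2(n)$. If $\ep\le\ep_n:=\min\{\frac13,\frac1{2C_2}\}$, then $I_R\le2C_2$
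for all $R$. Thus $\int_{\R^n}|z|^{2-n}|D^3\bu|^2dz<\infty$, and $u$ is a quadratic
polynomial by \eqref{decay} and Lemma \ref{Flat}.
\end{proof}

\end{document}
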